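\documentclass[a4paper,11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\law}{\mathcal{L}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\DD}{\boldsymbol{\Delta}}
\newcommand{\Ent}{\mathrm{Ent}}
\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Pro}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}

\begin{document}
\title{Discrete Gaussian factors and asymptotic expansions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that, under Lindeberg's condition alone, a normalized sum of independent
random vectors splits, up to an error of any prescribed polynomial order, into a
discrete Gaussian vector carrying almost all the variance and an independent
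remainder. We deduce a local limit theorem with no arithmetic hypothesis, and an
asymptotic expansion of every order for arbitrary bounded test functions, whose
error is governed by a lattice point remainder.
\end{abstract}

\section{Introduction}

Stein's method compares a sum $W$ of independent random variables with a normal
variable $Z$ through the identity $\E[Zf(Z)]=\E[f'(Z)]$. Barbour \cite{Ba} iterated
this comparison to expand $\E[h(W)]$ to any order. Jiao \cite{Ji} obtained a
recursive expansion from the zero bias transformation of Goldstein and Reinert
\cite{GR}, and allowed jumps in the last derivative of $h$. These results, like
those of G\"otze and Hipp \cite{GH}, ask nothing of the summands except moments,
but each further term costs one derivative of $h$. The classical Edgeworth
expansion \cite{BR} accepts irregular functions, but requires Cram\'er's condition
or a given lattice.

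Much less is known when neither $h$ nor the summands are smooth. Particular
discrete laws have been analysed by Dolgopyat and Fernando \cite{DF} and by
Dolgopyat and Hafouta \cite{DH}. The indicator of a ball shows that regularity of
$h$ is not the right criterion. For all laws on $\R^d$ with four moments, Esseen
\cite{Es} proved the rate $n^{-d/(d+1)}$ on centred balls, and G\"otze and Zaitsev
\cite{GZ} proved the rate $n^{-1}$ when $d\ge5$. Applied to lattice walks, such
results give lattice point estimates. One would like to argue in the opposite
direction, for every test function.

The difficulty is that a general sum lives on no lattice. We show that it
nevertheless contains a Gaussian vector on a lattice as an independent summand.

We first fix the notation. Throughout, $X_1,\dots,X_n$ are independent centred
random vectors in $\R^d$, and $W=X_1+\dots+X_n$ has identity covariance. The vector
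$Z$ is standard normal and independent of everything else, $\phi_t$ is the density
of $\sqrt t\,Z$, and $\phi=\phi_1$. We write $\|\cdot\|$ for the total variation
norm of a signed measure, which is the $L^1$ norm in the case of a density. A
\emph{$\rho$-lattice} is a lattice $\Lambda\subset\R^d$ with a basis
$b_1,\dots,b_d$ such that $|b_j-\rho e_j|\le\rho/(2d)$, where $(e_j)$ is the
standard basis. Its covolume is $|\Lambda|$. The \emph{discrete Gaussian vector}
$G_{\Lambda,t}$ takes each value $x\in\Lambda$ with probability proportional to
$\phi_t(x)$.

\begin{Thm}[Gaussian factor]\label{T:factor}
Let $d\ge1$, $A\ge1$ and $\eta\in(0,1)$. There are constants $\kappa\in(0,1]$ and
$K,C\ge1$, depending only on $d,A,\eta$, with the following property. If
$\eps\in(0,1]$ and
\begin{equation}\label{E:lind}
\sum_{i=1}^n\E\big[|X_i|^2\ind_{\{|X_i|>\eps\}}\big]\le\kappa,
\end{equation}
then there exist a $K\eps$-lattice $\Lambda$ and a random vector $Y$, independent
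of $G_{\Lambda,1-\eta}$, such that $\E|Y|^2\le2d\eta$ and
\begin{equation}\label{E:factor}
\big\|\law(W+\eps^AZ)-\law(Y+G_{\Lambda,1-\eta})\big\|\le C\eps^A .
\end{equation}
\end{Thm}

For normalized i.i.d.\ sums with finite variance, \eqref{E:lind} holds with $\eps$
of order $n^{-1/2}$. The mesh of $\Lambda$ is then of order $n^{-1/2}$, as for the
simple random walk, while the error is smaller than any prescribed power of $n$.
Letting $\eta\to0$ recovers Lindeberg's central limit theorem. The perturbation
$\eps^AZ$ cannot be omitted. Indeed, if $d=1$ and $X_i=\pm a_i$ with the $a_i$
linearly independent over $\mathbb Q$, every coset of a lattice contains at most
two values of $W$.

A first consequence is a local limit theorem for arbitrary summands. All the
arithmetic of $W$ is carried by one periodic factor.

\begin{Cor}\label{C:llt}
In Theorem \ref{T:factor}, let $\eta\le1/2$, let $f$ be the density of
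$W+\eps^AZ$, and put $\bar f(y)=|\Lambda|\sum_{x\in\Lambda}f(y+x)$. Then
$\|f-\phi\bar f\|\le C_d\sqrt\eta+C\eps^A$, where $C_d$ depends only on $d$.
\end{Cor}

We turn to expansions. Let $\cK_k$ be the differential operator
$\frac1{k!}\sum c_{j_1\dots j_k}\partial_{j_1}\cdots\partial_{j_k}$, where the
$c_{j_1\dots j_k}$ are the cumulants of order $k$ of $W$. Give $\cK_k$ the weight
$k-2$, and let $[\,\cdot\,]_N$ retain the products of total weight at most $N$. The
Edgeworth expansion of order $N$ and the \emph{lattice remainder} of $h$ are
\[
\Psi_N(h)=\int h\,\Big[\exp\sum_{k=3}^{N+2}(-1)^k\cK_k\Big]_N\phi\,dx,\qquad
\mathcal R_{\Lambda,t}h(y)=\E h(y+G_{\Lambda,t})-\E h(y+\sqrt t\,Z).
\]
The latter is the error of a Riemann sum of $h$ with Gaussian weight.

\begin{Thm}[Expansion formula]\label{T:exp}
Let $N\ge0$ be an integer, $\alpha\in(0,1]$, $A\ge N+1$ and $\eta\in(0,1)$. Assume
that $\sum_i\E|X_i|^{N+2+\alpha}\le\kappa\eps^{N+\alpha}$ with $\eps\in(0,1]$, and
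let $\Lambda$ and $Y$ be given by Theorem \ref{T:factor}. Then, for every bounded
Borel function $h$,
\[
\E h(W+\eps^AZ)=\Psi_N(h)+\E\big[\mathcal R_{\Lambda,1-\eta}h(Y)\big]
+O\big(\|h\|_\infty\,\eps^{N+\alpha}\big),
\]
where the implied constant depends only on $d,N,\alpha,A,\eta$.
\end{Thm}

The lattice term cannot be dispensed with. Lattices are in fact the worst case,
and no logarithm is lost. Put $h_{y,t}(x)=h(y+\sqrt t\,x)$.

\begin{Thm}\label{T:equiv}
Let $h$ be a bounded H\"older continuous function or the indicator of a convex
body, and let $0<\vartheta\le N+1$. The following assertions are equivalent.
\begin{enumerate}[a)]
\item For every $t>0$, we have
$\E h_{y,t}(W)=\Psi_N(h_{y,t})+O(L^{\vartheta/(N+1)})$, uniformly in $y$ and in all
sums with $L:=\sum_i\E|X_i|^{N+3}\le1$.
\item For every $t>0$, we have $\mathcal R_{\Lambda,t}h(y)=O(\rho^\vartheta)$ as
$\rho\to0$, uniformly in $y$ and in all $\rho$-lattices $\Lambda$.
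\end{enumerate}
\end{Thm}

As an illustration, Esseen's exponents $2/3$ and $3/4$ in dimensions two and three
become $55/82$ and $19/25$, for arbitrary and not necessarily identically
distributed summands. We know of no earlier improvement of them for general laws.
The optimal exponent in the plane is tied to the circle problem (see \cite{GZ}) and
remains open. Our constants are not explicit.

The closest predecessor of Theorem \ref{T:factor} is due to Daskalakis,
Diakonikolas, O'Donnell, Servedio and Tan \cite{DDOST}. They show that a sum of
independent $\{0,\dots,k-1\}$-valued variables with large variance is close in
total variation to a multiple of a discretized normal variable plus an independent
term. De, Long and Servedio \cite{DLS} treat integer summands with a common small
support. Here there is no integer structure and no restriction on the supports, and
the error has arbitrary polynomial order. Discrete normal approximation by Stein's
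method \cite{GX,BLX} starts from a given lattice, whereas we have to find one.
Grebennikov and Kwan \cite{GK} use the inverse Littlewood--Offord theorem of
\cite{NV} to bound probabilities for Rademacher sums by lattice point counts; their
estimates are upper bounds, not approximations.

The proof uses the principle that slow growth of entropy forces almost invariance
under translations \cite{KV,BDKY}, with a choice of scale by the pigeonhole
principle as in \cite{Ho}. We then build the lattice by random sampling, in the
spirit of Maurey's method and of \cite{CS}. The differences $X_i-X_i'$ are sampled
with a size bias, much as in the construction of the zero biased law \cite{GR}.
This is what makes a discrete Stein equation hold along the lattice.

Section 2 contains the proofs of Theorem \ref{T:factor} and Corollary \ref{C:llt}.
Theorems \ref{T:exp} and \ref{T:equiv} are proved in Section 3, and Section 4 gives
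error estimates for some examples. Two technical lemmas are proved in the
appendices.

\section{Discrete Stein equation and Gaussian factor}

We may assume that $\eps$ is small in terms of $d,A,\eta$. Otherwise Theorem
\ref{T:factor} holds with $Y=0$ and a large $C$.

Let $\tau_v$ be the Dirac mass at $v$ and $\Delta_v=\tau_v-\tau_0$. For a
probability density $p$, put $H(v,p)=\|\sqrt{\tau_v*p}-\sqrt p\|_{L^2}$. The
Cauchy--Schwarz inequality and the contraction of the Hellinger distance under
convolution give, for any probability measure $\mu$,
\begin{equation}\label{E:hell}
\|\Delta_v*p\|\le2H(v,p),\qquad H(v,p*\mu)\le H(v,p).
\end{equation}
Let $X_i'$ be an independent copy of $X_i$ and $V_i=X_i-X_i'$. By \eqref{E:lind},
\begin{equation}\label{E:V}
\sum_i\E[V_iV_i^{\mathsf T}]=2I,\qquad
\sum_i\E\big[|V_i|^2\ind_{\{|V_i|>2\eps\}}\big]\le8\kappa .
\end{equation}
Put $\delta=\eps^{A+1}$. For $B\subset\{1,\dots,n\}$, let $p_B$ be the density of
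$\sum_{i\in B}X_i+\delta Z$, and let
\[
J(B)=\sum_{i=1}^n\E\big[H(V_i,p_B)^2\big].
\]

\subsection{Almost invariance under translations}

\begin{Lem}\label{L:entropy}
Let the random set $B(\theta)$ contain each index independently with probability
$\theta$. If $\eps\le1/2$, there is $\theta_0\in[\eps,\sqrt\eps]$ such that
$\E J(B(\theta))\le4d(2A+3)/\theta_0$ for all $\theta\ge\theta_0$.
\end{Lem}

\begin{proof}
Let $F(\theta)=\E\,\Ent(p_{B(\theta)})$, where $\Ent$ is differential entropy. The
Gaussian law maximizes entropy for a given covariance, so
$0\le F(\theta)-F(0)\le\frac d2\log(1+\delta^{-2})$. The function $F$ is a
polynomial, and
\[
F'(\theta)=\sum_i\E\big[\Ent(p_{B(\theta)\cup\{i\}})
-\Ent(p_{B(\theta)\setminus\{i\}})\big].
\]
For $i\notin B$, the increment $\Ent(p_{B\cup\{i\}})-\Ent(p_B)$ is the expected
relative entropy of $\tau_{X_i}*p_B$ with respect to $p_{B\cup\{i\}}$. It is
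therefore at least $\E\|\sqrt{\tau_{X_i}*p_B}-\sqrt{p_{B\cup\{i\}}}\|_{L^2}^2$,
which is at least $\frac14\E H(V_i,p_B)^2$ by the triangle inequality. With
\eqref{E:hell}, this gives $\E J(B(\theta))\le4F'(\theta)$. Hence
\[
\int_\eps^{\sqrt\eps}\E J(B(\theta))\,d\theta\le2d(2A+3)\log\frac1\eps
=4d(2A+3)\int_\eps^{\sqrt\eps}\frac{d\theta}\theta ,
\]
and the bound holds at some $\theta_0$. By \eqref{E:hell} again, $\E J(B(\theta))$
is non-increasing in $\theta$.
\end{proof}

We also need a law of large numbers in $L^1$.

\begin{Lem}\label{L:lln}
Let $p$ be a probability density, and let $(c_i,U_i)$ be independent random pairs
in $\R\times\R^d$ with $c_i$ bounded. Then
\[
\E\Big\|\sum_i\big(c_i\Delta_{U_i}-\E[c_i\Delta_{U_i}]\big)*p\Big\|
\le2\Big(\sum_i\E\big[c_i^2H(U_i,p)^2\big]\Big)^{1/2}
+2\sum_i\E\big[|c_i|H(U_i,p)^2\big].
\]
\end{Lem}

\begin{proof}
With $g_v=\sqrt{\tau_v*p}-\sqrt p$, we have $\Delta_v*p=2\sqrt p\,g_v+g_v^2$. For
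the first term, use $\|\sqrt p\,g\|\le\|g\|_{L^2}$ and the orthogonality of
independent centred vectors in $L^2$. For the second, use the triangle inequality.
\end{proof}

\subsection{Construction of the lattice}

Choose an integer $m$ such that
\[
\theta:=\frac{1-\eta}{(d+3)m}\in[\theta_0,2\theta_0],\quad\text{and put}\quad
s^2=(d+3)\theta=\frac{1-\eta}m,\qquad m'=\lfloor s^{-2}\rfloor .
\]
Then $\eps\le\theta\le2\sqrt\eps$ and $\E J(B(\theta))\le8d(2A+3)/\theta$. Colour
the indices independently with $(d+3)m'$ colours. Each colour has probability
$\theta$, and an index stays uncoloured with the remaining probability. Arrange the
colours in $m'$ \emph{groups} of $d+3$.

The constants $\kappa$ and $K$ will be chosen later. Put $\rho=K\eps$ and
$\omega=\kappa^{1/2}+K^{-1/2}$. We assume that $\omega\le1$, and that $\eps$ is so
small that
\begin{equation}\label{E:small}
\theta\le1/4,\qquad\sqrt\theta\le\omega,\qquad
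\delta\le\eps\le\rho\le\omega\sqrt\theta,\qquad2\rho\eps\le1 .
\end{equation}
For $j=1,\dots,d$, define a weight $w_j$ and signed measures $a_{ij}$, $a_j$ by
\[
w_j(v)=\langle v,e_j\rangle_+\ind_{\{|v|\le2\eps\}},\qquad
a_{ij}=\E[w_j(V_i)\Delta_{V_i}],\qquad a_j=\sum_ia_{ij}.
\]
Convolution with $a_j$ will play the role of $-\partial_j$. Independently of the
colouring, take a copy $(V_i^\circ)$ of $(V_i)$ and, given this copy, independent
Bernoulli variables $I_{ij}$ with means $\rho\,w_j(V_i^\circ)$. Our basis will be
\[
b_j=\sum_iI_{ij}V_i^\circ,\qquad j=1,\dots,d.
\]

For a quantity $T$ depending on these random choices, $T=O_P(u)$ means that for
each $\beta>0$ there is $Q$, depending only on $d,A,\beta$, such that
$\PP(T>Qu)\le\beta$. Such estimates can be added and multiplied, and they follow
from bounds in expectation. In this subsection the constants in $O(\cdot)$ depend
only on $d$ and $A$. Fix a group, with colour classes $B_1,\dots,B_{d+3}$. Write
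$p_l=p_{B_l}$ and $J_l=J(B_l)$, so that $\E J_l=O(1/\theta)$.

\begin{Pro}\label{P:four}
For all $j$ and $l$,
\begin{enumerate}[1)]
\item $|b_j-\rho e_j|=O_P(\omega\rho)$;
\item $\|\Delta_{b_j}*p_l\|=O_P(\rho/\sqrt\theta)$;
\item $\|(\Delta_{b_j}-\rho a_j)*p_2*p_3\|=O_P(\omega\rho/\sqrt\theta)$;
\item $\|(x_jp_1-\theta a_j*p_1)*p_2*p_3\|=O_P(\omega\sqrt\theta)$.
\end{enumerate}
\end{Pro}

\begin{proof}
1) By the symmetry of $V_i$ and \eqref{E:V},
\[
\E b_j=\frac\rho2\sum_i\E\big[\langle V_i,e_j\rangle V_i\ind_{\{|V_i|\le2\eps\}}\big]
=\rho e_j+O(\rho\kappa).
\]
Moreover $\E|b_j-\E b_j|^2\le2\rho\eps\sum_i\E|V_i|^2=4d\rho^2/K$.

2) By telescoping,
$\|\Delta_{b_j}*p_l\|\le T_l:=\sum_iI_{ij}\|\Delta_{V_i^\circ}*p_l\|$. Given the
colouring, the mean of $T_l$ is at most
$2\rho\sum_i\E[|V_i|H(V_i,p_l)]\le2\rho(2dJ_l)^{1/2}$. Thus
$T_l=O_P(\rho/\sqrt\theta)$.

3) With $b^{(i)}=\sum_{k<i}I_{kj}V_k^\circ$, we have
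\[
\Delta_{b_j}-\sum_iI_{ij}\Delta_{V_i^\circ}
=\sum_iI_{ij}\,\Delta_{b^{(i)}}*\Delta_{V_i^\circ}.
\]
After convolution with $p_2*p_3$, this has norm at most
$T_2T_3=O_P(\rho^2/\theta)$. Next, $\E[I_{ij}\Delta_{V_i^\circ}]=\rho a_{ij}$.
Lemma \ref{L:lln}, applied conditionally on the colouring, gives
\[
\E\Big\|\Big(\sum_iI_{ij}\Delta_{V_i^\circ}-\rho a_j\Big)*p_2\Big\|
\le\E\big[2(2\rho\eps J_2)^{1/2}+4\rho\eps J_2\big]
=O\Big(\frac\rho{\sqrt{K\theta}}+\frac{\rho\eps}\theta\Big).
\]
We conclude by \eqref{E:small}.

4) Let $\mu_i=\law(X_i)$. Since $X_i'$ is centred and $(X_i,X_i')$ is exchangeable,
\[
x_j\mu_i=\E[\langle V_i,e_j\rangle\tau_{X_i}]
=\E[\langle V_i,e_j\rangle_+(\tau_{X_i}-\tau_{X_i'})]
=\E[\langle V_i,e_j\rangle_+\,\tau_{X_i'}*\Delta_{V_i}].
\]
With a third independent copy $X_i''$, it follows that
\begin{align*}
x_j\mu_i-a_{ij}*\mu_i={}&
\E\big[\langle V_i,e_j\rangle_+\ind_{\{|V_i|>2\eps\}}\,\tau_{X_i'}*\Delta_{V_i}\big]\\
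&+\E\big[w_j(V_i)\,\tau_{X_i''}*\Delta_{V_i}*\Delta_{X_i'-X_i''}\big].
\end{align*}
The convolution of this measure with $p_2*p_3$ has norm at most
\[
E_i=2\,\E\big[|V_i|\ind_{\{|V_i|>2\eps\}}H(V_i,p_2)\big]
+8\eps\big(\E H(V_i,p_2)^2\;\E H(V_i,p_3)^2\big)^{1/2},
\]
where the expectations are over $V_i$ only. By \eqref{E:V},
$\sum_iE_i\le2(8\kappa J_2)^{1/2}+8\eps(J_2J_3)^{1/2}$. Given $B_2$ and $B_3$, an
index lies in $B_1$ with probability at most $2\theta$. Hence
$\sum_{i\in B_1}E_i=O_P(\sqrt{\kappa\theta}+\eps)$.

Put $a'=\sum_{i\in B_1}a_{ij}$. Multiplication by $x_j$ satisfies Leibniz's rule
with respect to convolution, and $\|x_j\phi_{\delta^2}\|\le\delta$. Therefore
\[
\|(x_jp_1-a'*p_1)*p_2*p_3\|\le\delta+\sum_{i\in B_1}E_i=O_P(\omega\sqrt\theta).
\]
It remains to bound $\|(a'-\theta a_j)*p_2\|$. Given $B_2$, the other indices lie
in $B_1$ independently with probability $\theta'=\theta/(1-\theta)$. Apply Lemma
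\ref{L:lln} with $U_i=V_i$ and $c_i=\ind_{\{i\in B_1\}}w_j(V_i)$, and average over
the $V_i$ inside the norm by Jensen's inequality. This gives
\[
\E\Big\|\Big(a'-\theta'\sum_{i\notin B_2}a_{ij}\Big)*p_2\Big\|
=O\big(\E[(\theta\eps^2J_2)^{1/2}+\theta\eps J_2]\big)=O(\eps).
\]
Finally, for any set $S$ of indices,
$\sum_{i\in S}\|a_{ij}*p_2\|\le2(J_2\sum_{i\in S}\E|V_i|^2)^{1/2}$. Since
$\sum_{i\in B_2}\E|V_i|^2$ has mean $2d\theta$, we obtain
\[
\Big\|\Big(\theta'\sum_{i\notin B_2}a_{ij}-\theta a_j\Big)*p_2\Big\|
\le(\theta'-\theta)\sum_i\|a_{ij}*p_2\|+\theta'\sum_{i\in B_2}\|a_{ij}*p_2\|
=O_P(\theta).
\]
Both $\eps$ and $\theta$ are at most $\omega\sqrt\theta$, by \eqref{E:small}.
\end{proof}

Let $p=p_1*\dots*p_{d+3}$ be the density attached to the group, and put
\[
\lambda=\rho/s,\qquad\DD=\Delta_{b_1}*\dots*\Delta_{b_d},\qquad
D_j=\Delta_{b_j}*p-\rho s^{-2}x_jp .
\]
The equation $D_j=0$ is a discrete form of Stein's equation
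$-\partial_jp=s^{-2}x_jp$.

\begin{Cor}\label{C:stein}
We have $\int|x|^2p=O_P(s^2)$, $\|\DD*p\|=O_P(\lambda^d)$ and
$\|\DD*D_j\|=O_P(\omega\lambda^{d+1})$.
\end{Cor}

\begin{proof}
The mean of $\int|x|^2p$ is $ds^2+d(d+3)\delta^2$. For the second estimate, attach
each $\Delta_{b_k}$ to a different factor $p_l$ and use assertion 2) of Proposition
\ref{P:four}. By Leibniz's rule and $s^2=(d+3)\theta$,
\[
D_j=\frac1{d+3}\sum_{l=1}^{d+3}
\Big[(\Delta_{b_j}-\rho a_j)*p_l-\frac\rho\theta(x_jp_l-\theta a_j*p_l)\Big]
*\mathop{\ast}_{k\ne l}p_k .
\]
In each term, two of the factors $p_k$ serve to apply 3) and 4), which hold for any
three distinct colours. The other $d$ factors absorb $\DD$, by 2).
\end{proof}

\subsection{Extraction of the factor}

For a lattice $\Lambda$ and $R\ge1$, let
$g_R=|\Lambda|\sum_{x\in\Lambda,\,|x|\le R}\phi(x)\tau_x$. The next lemma solves
the approximate Stein equation on each coset. It is stated at the scale $s=1$.

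\begin{Lem}\label{L:coset}
Let $Q,R\ge1$ and $0<\lambda\le\zeta\le1/(3d)$. Let $\Lambda$ have a basis with
$|b_j-\lambda e_j|\le\zeta\lambda$. Let $p$ be a continuous probability density,
put $D_j=\Delta_{b_j}*p-\lambda x_jp$, and assume that
\[
\int|x|^2p\le Q,\qquad\|\DD*p\|\le Q\lambda^d,\qquad
\|\DD*D_j\|\le\zeta\lambda^{d+1}\quad(1\le j\le d).
\]
Then there is a positive measure $\nu$ such that $p\ge\nu*g_R$ and
$\|p-\nu*g_R\|\le4QR^{-2}+C_RQ\zeta$, where $C_R$ depends only on $d$ and $R$.
\end{Lem}

\begin{proof}
Let $\Pi$ be the fundamental parallelepiped spanned by the $b_j$. If a function $f$
is summable on $a+\Lambda$, telescoping in each direction gives
$\sup_{a+\Lambda}|f|\le\sum_{a+\Lambda}|\DD*f|$. Therefore the function
\[
S(a)=\zeta\sup_{a+\Lambda}p+\lambda^{-1}\max_j\sup_{a+\Lambda}|D_j|
\]
satisfies $\int_\Pi S\le(Q+d)\zeta\lambda^d$.

Fix $a\in\Pi$, so that $|a|\le2d\lambda$ and $|a|\le R/2$. The box
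$\mathcal B=\{\sum k_jb_j:k\in\Z^d,\ |k_j|\le2R/\lambda\}$ contains all points of
$\Lambda$ with $|x|\le R$. For $x\in\mathcal B$,
\begin{align*}
p(a+x-b_j)&=\big(1+\lambda(a_j^{\phantom{1}}+x_j)\big)p(a+x)+D_j(a+x),\\
\phi(x-b_j)&=\big(1+\lambda x_j+O_R(\lambda\zeta)\big)\phi(x),
\end{align*}
where in this proof $a_j$ is the $j$th coordinate of $a$. Hence the ratio
$f_a(x)=p(a+x)/\phi(x)$ changes by at most $C_R\lambda S(a)$ along each edge of
$\mathcal B$. Any two points of $\mathcal B$ are joined by $O(R/\lambda)$ edges, so
the oscillation of $f_a$ on $\mathcal B$ is at most $C_RS(a)$.

Put $c(a)=\min_{\mathcal B}f_a$ and $\nu(da)=|\Lambda|^{-1}c(a)\ind_\Pi(a)\,da$. At
the point $a+x$, with $x\in\Lambda$, the density of $\nu*g_R$ is
$c(a)\phi(x)\ind_{\{|x|\le R\}}\le p(a+x)$. The missing mass is at most
$\int_{|y|>R/2}p+C_R\lambda^{-d}\int_\Pi S$.
\end{proof}

The proof of the following lemma is given in Appendix \ref{A:U}.

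\begin{Lem}\label{L:U}
Let $q\ge d+2$ be an integer and $\beta\in(0,1)$. For every large enough $R$ there
are $\lambda_0,C>0$ such that every $\lambda$-lattice $\Lambda$ with
$\lambda\le\lambda_0$ carries a probability measure $U$ with the following
properties. It satisfies $(1-\beta)g_R\le U\le(1+\beta)g_R$, it has the same
moments as $Z$ up to order $q$, and
\[
\|U^{*m}-\law(G_{\Lambda,m})\|\le C\lambda^{-d/2}m^{-(q-d-1)/2}\qquad(m\ge1).
\]
\end{Lem}

\begin{proof}[Proof of Theorem \ref{T:factor}]
Put $\beta=\eta/10$, and take an integer $q\ge4A+3d+1$. Call a group \emph{good}
if, after division of lengths by $s$, its density and the vectors $b_j$ satisfy
\[
|b_j-\lambda e_j|\le Q\omega\lambda,\quad\int|x|^2p\le Q,\quad
\|\DD*p\|\le Q\lambda^d,\quad\|\DD*D_j\|\le Q\omega\lambda^{d+1}
\]
for all $j$. By Proposition \ref{P:four} and Corollary \ref{C:stein}, there is
$Q=Q(d,A,\eta)\ge1$ such that each group is good with probability at least
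$1-\beta$. Fix a realization of the colouring and of $b_1,\dots,b_d$ with at least
$(1-\beta)m'$ good groups.

The constants are chosen in the following order. First take $R$ so large that
$4QR^{-2}\le\beta$ and Lemma \ref{L:U} applies. Then take $\kappa$ and $K$ so that
$\zeta=Q\omega$ satisfies $\zeta\le1/(3d)$ and $C_RQ\zeta\le\beta$. Finally take
$\eps$ small. The $b_j$ then generate a $\rho$-lattice $\Lambda$, and
$\eps\le\lambda\le K\sqrt\eps\le\min(\zeta,\lambda_0)$.

Let $U$ be given by Lemma \ref{L:U} for the lattice $\Lambda/s$, and let $U_s$ be
its dilation by $s$. By Lemma \ref{L:coset}, the density of a good group dominates
the convolution of $U_s$ with a positive measure of mass at least
$(1-2\beta)(1-\beta)/(1+\beta)\ge1-4\beta$. It can thus be written as
\begin{equation}\label{E:mix}
p=(1-4\beta)\,\nu'*U_s+4\beta\,\nu'',
\end{equation}
where $\nu'$ and $\nu''$ are probability measures depending on the group.

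The Gaussian perturbations of all the colours have total variance at most
$\delta^2/\theta\le\eps^{2A}$. So $\law(W+\eps^AZ)$ is the convolution of the
densities of the good groups with one more probability measure. Expand this
convolution using \eqref{E:mix}. The number of factors $U_s$ is binomial, with mean
at least $(1-\eta/2)m'$, while $m\le(1-\eta)(m'+1)$. By Hoeffding's inequality, it
is less than $m$ with probability $\pi\le e^{-cm'}$. Consequently
\[
\law(W+\eps^AZ)=(1-\pi)\,\law(Y)*U_s^{*m}+\pi\,\nu'''
\]
for some random vector $Y$ and some probability measure $\nu'''$.

We have $m'\ge m\ge c\,\eps^{-1/2}$ and $ms^2=1-\eta$. Hence $\pi\le C\eps^A$, and
Lemma \ref{L:U} gives
\[
\|U_s^{*m}-\law(G_{\Lambda,1-\eta})\|\le C\eps^{-d/2+(q-d-1)/4}\le C\eps^A .
\]
This proves \eqref{E:factor}. Since $U_s^{*m}$ is centred with covariance
$(1-\eta)I$, we also have $(1-\pi)(\E|Y|^2+d(1-\eta))\le d(1+\eps^{2A})$. Thus
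$\E|Y|^2\le2d\eta$ for small $\eps$.
\end{proof}

For later use we record Poisson's formula. Let
$\Lambda^*=\{\xi:\langle\xi,\Lambda\rangle\subset2\pi\Z\}$. Then
\begin{equation}\label{E:poisson}
\E e^{i\langle\xi,G_{\Lambda,t}\rangle}
=\sum_{\xi'\in\Lambda^*}e^{-t|\xi+\xi'|^2/2}\Big/\sum_{\xi'\in\Lambda^*}e^{-t|\xi'|^2/2}.
\end{equation}
For a $\rho$-lattice with $\rho^2\le t$, we have
$\PP(G_{\Lambda,t}=x)=(1+O(e^{-ct/\rho^2}))|\Lambda|\phi_t(x)$.

\begin{proof}[Proof of Corollary \ref{C:llt}]
The map $\mu\mapsto\phi\,|\Lambda|\sum_{x\in\Lambda}\tau_x*\mu$ is bounded for
$\|\cdot\|$. It takes the same value at $\law(Y)$ and at
$\law(Y+G_{\Lambda,1-\eta})$. By \eqref{E:factor}, for small $\eps$,
\[
\|f-\phi\bar f\|\le C\eps^A+\E\,|\Lambda|\sum_{x\in\Lambda}|\phi_{1-\eta}(x)-\phi(Y+x)|
\le C\eps^A+C_d(\eta+\E|Y|).
\]
The last step holds because the Riemann sums of $|\nabla\phi|$ and of
$|\partial_t\phi_t|$, for $t\in[1/2,1]$, are bounded uniformly over translations.
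\end{proof}

\section{Expansion formula and admissible functions}

We first remove the high frequencies of $h$. We then run Barbour's argument
\cite{Ba}, with the Gaussian factor supplying the regularity that is usually
required of the test function.

\begin{Lem}\label{L:band}
In the setting of Theorem \ref{T:factor}, let $g$ be a bounded function whose
spectrum lies in $\{|\xi|\le C_0\eps^{-1/2}\}$. Then, with $t=1-\eta$,
\begin{equation}\label{E:band}
|\E g(W)-\E g(Y+\sqrt t\,Z)|\le C\eps^A\|g\|_\infty .
\end{equation}
Moreover $|\E\,\partial^{\mathbf k}g(W)|\le C\|g\|_\infty$ for every multi-index
with $|\mathbf k|\le2A$. Here $C$ may also depend on $C_0$.
\end{Lem}

\begin{proof}
Fix a Schwartz function $\chi$ whose Fourier transform has compact support and
equals $1$ for $|\xi|\le2C_0$. Put $\chi_\eps(x)=\eps^{-d/2}\chi(x/\sqrt\eps)$.
Then $g=g*\chi_\eps$, so
$\|\partial^{\mathbf k}g\|_\infty\le C\eps^{-|\mathbf k|/2}\|g\|_\infty$. In
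particular, replacing $W$ by $W+\eps^AZ$ changes $\E g(W)$ by
$O(\eps^{2A-1}\|g\|_\infty)$.

By \eqref{E:poisson}, the Fourier transform of
$(\law(G_{\Lambda,t})-\phi_t)*\chi_\eps$ and each of its derivatives are
$O(e^{-c/\eps^2})$. Its support has radius $O(\eps^{-1/2})$. This convolution
therefore has norm $O(\eps^A)$, and \eqref{E:band} follows from \eqref{E:factor}.
For the last assertion, apply \eqref{E:band} to $\partial^{\mathbf k}g$ and move
the derivatives onto $\phi_t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:exp}]
Assume that $\|h\|_\infty\le1$ and that $\eps$ is small. Put $r=N+2+\alpha$ and
$t=1-\eta$. Markov's inequality gives \eqref{E:lind}. By \eqref{E:factor},
\[
\E h(W+\eps^AZ)=\E h(Y+\sqrt t\,Z)+\E[\mathcal R_{\Lambda,t}h(Y)]+O(\eps^A).
\]
Let $f=h*\chi_\eps$, with $\chi$ as above for $C_0=1$. For any Schwartz function
$\psi$, the norm $\|\psi-\psi*\chi_\eps\|$ is smaller than every power of $\eps$.
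So we may replace $h$ by $f$ in $\E h(Y+\sqrt t\,Z)$ and in $\Psi_N(h)$. In view of
\eqref{E:band}, it remains to prove that
\begin{equation}\label{E:goal}
\E f(W)=\Psi_N(f)+O(\eps^{N+\alpha}).
\end{equation}

For $u\in[0,1]$, let $W_u=uW+\sqrt{1-u^2}\,Z$ and $W_u^{(i)}=W_u-uX_i$. We claim
that, for every multi-index $\mathbf k$,
\begin{equation}\label{E:reg}
\sup_{u,\,i,\,x}\big|\E\,\partial^{\mathbf k}f(x+W_u^{(i)})\big|\le C_{\mathbf k}.
\end{equation}
For $u\le1/2$, this follows by moving the derivatives onto the Gaussian density.
For $u\ge1/2$, note that $W-X_i$ has covariance between $I/2$ and $I$. After
normalization, it satisfies the hypothesis of Theorem \ref{T:factor} for any
prescribed exponent in place of $A$, with $\eps$ multiplied by a constant. So Lemma
\ref{L:band} applies. The bound \eqref{E:reg} then also holds for $W_u$.

Next, let $X$ be a centred vector with cumulant operators $\cK_k^X$, and let $g$ be
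smooth. Then
\begin{equation}\label{E:barbour}
\Big|\E\langle X,\nabla g(X)\rangle-\sum_{k=2}^{N+2}k\,\E\,\cK_k^Xg(X)\Big|
\le C\,\E|X|^r\max_{k\in\{N+2,N+3\}}\|\nabla^kg\|_\infty .
\end{equation}
Indeed, the left side vanishes for polynomials of degree at most $N+2$, by the
relation between moments and cumulants. We may thus subtract the Taylor polynomial
of $g$ at $0$. The derivatives of order $k\le N+2$ are then bounded by
$C|x|^{r-k}$ times the maximum in \eqref{E:barbour}, and
$\E|X|^k\,\E|X|^{r-k}\le\E|X|^r$.

Let $g_0$ be any derivative of $f$. Apply \eqref{E:barbour} to $X_i$ and
$g(x)=\E g_0(W_u^{(i)}+ux)$, use \eqref{E:reg}, divide by $u$ and sum over $i$. As
$2\cK_2$ is the Laplacian, Gaussian integration by parts yields
\begin{align*}
\frac d{du}\E g_0(W_u)&=\E\langle W,\nabla g_0(W_u)\rangle-2u\,\E\,\cK_2g_0(W_u)\\
&=\sum_{k=3}^{N+2}ku^{k-1}\E\,\cK_kg_0(W_u)+O(\eps^{N+\alpha}).
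\end{align*}
By H\"older's inequality, $\sum_i\E|X_i|^k=O(\eps^{k-2})$ for $2\le k\le r$. A
product of the $\cK_k$ of weight $w$ therefore has coefficients $O(\eps^w)$. Put
$P_u=[\exp\sum_{k=3}^{N+2}(1-u^k)\cK_k]_N$. The operator
$\partial_uP_u+\sum_kku^{k-1}\cK_kP_u$ contains only products of weight at least
$N+1$. Hence $\frac d{du}\E\,P_uf(W_u)=O(\eps^{N+\alpha})$. Since
$\E\,P_1f(W_1)=\E f(W)$ and $\E\,P_0f(W_0)=\Psi_N(f)$, we obtain \eqref{E:goal}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:equiv}]
Assume b). We apply Theorem \ref{T:exp} with $\alpha=1$, $\eta=1/2$,
$\eps=(L/\kappa)^{1/(N+1)}$ and $A$ large; we may assume that $\eps$ is small. The
lattice remainder of $h_{y,t}$ is a translate of
$\mathcal R_{\sqrt t\Lambda,\,t/2}h$, so it is $O(\eps^\vartheta)$. This gives a)
with $W+\eps^AZ$ in place of $W$. If $h$ is H\"older continuous, the perturbation
is negligible for large $A$.

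Suppose now that $h=\ind_D$ for a convex body $D$. Let $D_\pm$ be the images of $D$
under homotheties of ratios $1\pm C\eps^{A-1}$ about an interior point. Outside the
negligible event $\{|Z|>1/\eps\}$, the variable $h_{y,t}(W)$ lies between the
corresponding indicators of $D_-$ and $D_+$ evaluated at $W+\eps^AZ$. The set
$D_+\setminus D_-$ has volume $O(\eps^{A-1})$. The lattice remainder of $D_\pm$ is
that of $D$ with the lattice and the variance multiplied by $1+O(\eps^{A-1})$. This
change of variance moves both the discrete and the continuous Gaussian law by
$O(\eps^{A-1})$ in norm. So a) follows again.

Conversely, assume a). Take $q=2N+d+3$, $\beta=1/2$ and corresponding constants
$R,\lambda_0$ in Lemma \ref{L:U}. Given a $\rho$-lattice $\Lambda$ with $\rho$
small, let $n=\lfloor t\lambda_0^2/\rho^2\rfloor$. Then $\sqrt{n/t}\,\Lambda$ is a
$\lambda$-lattice with $\lambda_0/2\le\lambda\le\lambda_0$. Let $U$ be the measure
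given by the lemma on this lattice, and let the $\sqrt n\,X_i$ be i.i.d.\ with law
$U$. We have $L=O(\rho^{N+1})$ and
$\|\law(\sqrt t\,W)-\law(G_{\Lambda,t})\|=O(\rho^{N+1})$. All the cumulants of
orders $3$ to $N+2$ vanish, so $\Psi_N(h_{y,t})=\E h(y+\sqrt t\,Z)$. Thus a) gives
b).
\end{proof}

\section{Error estimates}

By Theorem \ref{T:equiv}, it only remains to estimate Riemann sums. When $d=1$, the
Euler--Maclaurin formula gives $\vartheta=1$ for the indicator of an interval and
$\vartheta=2$ for a difference of two call functions. These are the rates which
regularity predicts. In the two examples below, the rate comes from cancellation.

\subsection{Convex bodies}

Put $\vartheta_2=55/41$ and $\vartheta_3=38/25$. These correspond to the lattice
point exponents $27/41$ of van der Corput and $37/25$ of Kr\"atzel and Nowak
\cite{KN}. We need a weighted and uniform version of their estimates, which is
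proved by the same method in Appendix \ref{A:vdc}.

\begin{Lem}\label{L:vdc}
Let $d\in\{2,3\}$, and let $D\subset\R^d$ be a convex body with $C^\infty$ boundary
of positive curvature. There are constants $C$ and $k$ such that, for every smooth
$w$, every $a\in\R^d$ and every $\rho$-lattice $\Lambda$ with $\rho\le1$,
\[
\Big||\Lambda|\sum_{x\in(a+\Lambda)\cap D}w(x)-\int_Dw\Big|
\le C\|w\|_{C^k(\R^d)}\,\rho^{\vartheta_d}.
\]
\end{Lem}

\begin{Pro}
Let $d\in\{2,3\}$ and $L=\sum_i\E|X_i|^4\le1/2$. For $D$ as in Lemma \ref{L:vdc},
we have $|\PP(W\in D)-\Psi_1(\ind_D)|\le C_DL^{\vartheta_d/2}$. Moreover
\[
\sup_{r>0}\big|\PP(|W|\le r)-\PP(|Z|\le r)\big|\le CL^{\vartheta_d/2}|\log L|^C .
\]
\end{Pro}

\begin{proof}
The first assertion follows from Theorem \ref{T:equiv} and Lemma \ref{L:vdc} with
$w=\phi_t(\cdot-y)$. For the ball of radius $r\ge\rho$, rescaling to the unit ball
bounds the lattice remainder by $Cr^{d-\vartheta_d}(1+r)^k\rho^{\vartheta_d}$. For
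$r<\rho$, the remainder is trivially $O(\rho^d)$. The first Edgeworth term is odd,
so it vanishes on centred balls. Theorem \ref{T:exp} with $N=\alpha=1$ and $A=3$,
applied to the balls of radii $r\pm\eps^2$, now gives the bound for $r\le|\log L|$.
For larger $r$ it follows by monotonicity, because $\PP(|Z|>|\log L|)=O(L)$.
\end{proof}

For i.i.d.\ summands, $L$ is of order $1/n$, and we obtain the exponents $55/82$
and $19/25$ announced in the introduction.

\subsection{Random test functions}

A test function can also be admissible without any regularity. There are too many
sums to take a union bound over them, but Theorem \ref{T:factor} leaves only
polynomially many cases.

\begin{Pro}
Fix $B\ge2$ and $A\ge d$, and let $\kappa$ correspond to $\eta=1/2$. Let $h$ take
independent uniform values $\pm1$ on the half-open cubes of the grid $\eps^B\Z^d$.
For small $\eps$, with probability at least $1-\eps$, all the sums satisfying
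\eqref{E:lind} satisfy simultaneously
\[
|\E h(W+\eps^AZ)-\E h(Z)|\le C\eps^{d/2}\sqrt{\log(1/\eps)} .
\]
\end{Pro}

\begin{proof}
By Hoeffding's inequality, $\E h(Z)$ obeys this bound with probability at least
$1-\eps/2$. By Theorem \ref{T:factor}, it then suffices to bound
$\sum_k\PP(G_{\Lambda,1/2}=x_k)\,h(y+x_k)$ for all $K\eps$-lattices and all
$|y|\le\eps^{-A}$. Here $x_k=\sum_jk_jb_j$, and we may restrict to
$|k|\le\eps^{-2}$.

The points $y+x_k$ lie in distinct cubes. These cubes are determined by the
position of $(y,b_1,\dots,b_d)$ relative to $\eps^{-O(1)}$ hyperplanes in
$\R^{d+d^2}$, so there are $\eps^{-O(1)}$ possible patterns. Up to an error
$\eps^A$ in $\ell^1$, there are also only $\eps^{-O(1)}$ families of weights, and
each has squared $\ell^2$ norm $O(\eps^d)$. Hoeffding's inequality and a union
bound complete the proof.
\end{proof}

\appendix

\section{Proof of Lemma \ref{L:U}}\label{A:U}

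We may decrease $\beta$. We look for $U=(1+P)g_R$ with $P$ a polynomial of degree
at most $q$. The moment conditions form a linear system for the coefficients of
$P$. As $\lambda\to0$ and then $R\to\infty$, its matrix tends to the Gram matrix of
the monomials under $\phi$, which is invertible. Its right side is
$O(e^{-R^2/4})+o_R(1)$ as $\lambda\to0$, uniformly in $\Lambda$. Hence
$|P|\le\beta$ on $\{|x|\le R\}$ if $R$ is large and then $\lambda_0$ is small. The
measure $U$ is then a probability with the required moments and bounds.

Let $\xi$ belong to the Voronoi cell of $0$ in $\Lambda^*$, so that
$|\xi+\xi'|\ge|\xi'|/2$ for all $\xi'\in\Lambda^*$. By \eqref{E:poisson}, the
characteristic function of $G_{\Lambda,m}$ at $\xi$ is
$e^{-m|\xi|^2/2}+O(e^{-cm/\lambda^2})$. Since $U\le2g_R$, we have
$\widehat U(\xi)=e^{-|\xi|^2/2}+O(|\xi|^{q+1})$, with a constant depending only on
$d$ and $q$. So there is $c_0=c_0(d,q)>0$ such that, for $|\xi|\le c_0$,
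\[
|\widehat U(\xi)^m-e^{-m|\xi|^2/2}|\le Cm|\xi|^{q+1}e^{-(m-1)|\xi|^2/4}
\le Cm^{-(q-1)/2}.
\]
For $|\xi|>c_0$ in the cell,
\[
|\widehat U(\xi)|\le e^{-c_0^2/2}+O(e^{-c/\lambda^2})+\|U-\law(G_{\Lambda,1})\|\le1-c,
\]
provided that $\beta$, $1/R$ and $\lambda_0$ are small. The characteristic
functions of $U^{*m}$ and $G_{\Lambda,m}$ thus differ by $O(m^{-(q-1)/2})$
everywhere.

The support of $U^{*m}$ has $O((Rm/\lambda)^d)$ points. The norm of the difference
of two probability measures is at most twice its norm on the support of one of
them. The lemma now follows from the Cauchy--Schwarz inequality and Parseval's
identity. \qed

\section{Proof of Lemma \ref{L:vdc}}\label{A:vdc}

By linearity we may assume that $w\ge0$ and $\|w\|_{C^k}\le1$. After a linear
change of variables we may take $\Lambda=\rho\Z^d$. The body then ranges over a
compact family, on which all the estimates below are uniform. We may also assume
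that $\rho$ is small.

Let $\psi$ be a smooth probability density supported in the unit ball, let
$M\ge1$, and let $\psi'$ be its rescaling to radius $\rho/M$. Let $D_\pm$ be
homothetic to $D$ with ratios $1\pm C\rho/M$. Then
\[
(w\ind_{D_-})*\psi'-C\frac\rho M\ind_D\;\le\;w\ind_D\;\le\;
(w\ind_{D_+})*\psi'+C\frac\rho M\ind_D .
\]
By Poisson's formula, the error to be estimated is at most
\begin{equation}\label{E:dual}
C\frac\rho M+\max_\pm\Big|\sum_{z\in\Z^d\setminus\{0\}}
\widehat{w\ind_{D_\pm}}(2\pi z/\rho)\,\widehat\psi(2\pi z/M)\,
e^{2\pi i\langle z,a\rangle/\rho}\Big|.
\end{equation}
The divergence theorem and the stationary phase formula \cite[\S7.7]{Hor} give, for
such a body with support function $\mathfrak h$,
\[
\widehat{w\ind_D}(\xi)=|\xi|^{-(d+1)/2}\sum_\pm c_\pm(\xi)e^{\mp i\mathfrak h(\pm\xi)}
+O(|\xi|^{-(d+3)/2}).
\]
Here the $c_\pm$ are homogeneous of degree $0$ and bounded in $C^1$ on the sphere.
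The remainder contributes $O(\rho^{5/2}\log(2M))$ to \eqref{E:dual}.

We use van der Corput's test \cite[Theorem 5.13]{Ti}: if $|F^{(j)}|\asymp\mu$ on an
interval of length at most $T$, where $T\ge1$ and $j\ge2$, then the sum of
$e^{2\pi iF}$ over the integers of this interval is
\[
O\big(T\mu^{1/(2^j-2)}+T^{1-2^{2-j}}\mu^{-1/(2^j-2)}\big).
\]
The Hessian of $\mathfrak h$ is nowhere zero. By Euler's identity for homogeneous
functions, $\nabla^j\mathfrak h$ is then nowhere zero for every $j\ge2$. A non-zero
form of degree $j$ cannot vanish on all of $\{0,\dots,j\}^d$. By compactness, a
dyadic shell $T\le|z|_\infty<2T$ therefore splits into $O(1)$ boxes, on each of
which $|\partial_e^j\mathfrak h|\asymp T^{1-j}$ for some $e\in\{0,\dots,j\}^d$.

Each box is covered by $O(T^{d-1})$ progressions of step $e$. On each of them we
sum by parts and apply the test with $\mu=T^{1-j}/\rho$, taking $j=5$ for $d=2$ and
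$j=4$ for $d=3$. The contribution of the shell to \eqref{E:dual} is at most
$C\min(1,M^2/T^2)$ times
\[
\rho^{22/15}T^{11/30}+\rho^{23/15}T^{61/120}\quad(d=2),\qquad
\rho^{27/14}T^{11/14}+\rho^{29/14}T^{27/28}\quad(d=3).
\]
The sum over dyadic $T$ is dominated by $T\asymp M$. We take $M=\rho^{-14/41}$ for
$d=2$ and $M=\rho^{-13/25}$ for $d=3$. Then $\rho/M$ and the first term both equal
$\rho^{\vartheta_d}$, and the second term is smaller. \qed

\end{document}
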